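\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\G}{{\mathbf{G}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Dade's Invariant Conjecture for ${}^2F_4(q)$ by Clifford Theory]
{Dade's Invariant Conjecture for the Ree Groups ${}^2F_4(q)$ at the
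Prime $2$ by Clifford Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Himstedt and Huang that the
simple Ree groups ${}^2F_4(2^{2n+1})$, $n>0$, satisfy Dade's invariant
conjecture at the prime $2$. It needs neither the character tables of
these groups and their parabolic subgroups nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

Many numerical invariants of the $p$-blocks of a finite group are
expected to be determined by its $p$-local subgroups. Dade's conjectures
\cite{Dade1}, \cite{Dade2}, \cite{Dade29} predict this for the number of
irreducible characters of each defect. They refine the formulation of
Alperin's weight conjecture by Kn\"orr and Robinson \cite{KR}, in which
defects are ignored. The invariant conjecture also keeps track of the
stabilizers of the characters under automorphisms.

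In this paper, we give a new proof of the invariant conjecture for
$G={}^2F_4(q)$, where $q=2^{2n+1}>2$, at the prime $2$. The result is due
to Himstedt and Huang \cite{HH}; the odd primes were treated by
An~\cite{An}. The proof in \cite{HH}, which is the only one we know of,
rests on the generic character tables of $G$, of a Borel subgroup $B$
\cite{HHB} and of the maximal parabolic subgroups $P_a$, $P_b$
\cite{HHP}, obtained with the help of CHEVIE. The action of the field
automorphisms is read off from character values, and the fixed points
are counted for fourteen defects in turn.

We start instead from the commutator relations of $G$. By Clifford
theory, the characters of $B$ cancel against characters of $P_a$ and
$P_b$, and most of them never have to be counted. The main part of what
remains is governed by the semilinear maps of a plane. We discard all
characters whose degree has $2$-part $q^2$, since at the end Shintani
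descent and a general identity of Kn\"orr and Robinson supply the one
missing equation. On the side of $G$, we use the semisimple classes,
Lusztig's Jordan decomposition, and the $2$-parts of the unipotent
degrees. No result of \cite{HH}, \cite{HHB} or \cite{HHP} is assumed.

Several of the ideas have precedents. The reduction to fixed points on
the characters of four groups is as in \cite{HH}, whose lists of degrees
also served us as a guide and as a check. Cancellation by induction from
$B$ occurs for some families in \cite[Proposition~4.2]{HH}, and
Clifford-theoretic cancellation is the method of Olsson and Uno
\cite{OU} for general linear groups. Lemma~\ref{la:pairs} uses a
familiar reduction for unipotent groups, see \cite{HLM}.
Proposition~\ref{prop:Pb} is an elementary instance of the trivial
intersection arguments of \cite{BM}. Counting stable semisimple classes
over a subfield is standard in work on the McKay conjecture, see
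\cite{Brunat}.

Section~2 recalls the conjecture. Section~3 describes the groups and
contains two lemmas from Clifford theory. Fixed characters are counted
in Section~4, and the theorem is deduced in Section~5. Two small tables
of known data are placed in Appendix~A.

\section{The Invariant Conjecture}

Let $G$ be a nonabelian finite simple group and $p$ a prime. A chain
$C:1=Q_0<Q_1<\dots<Q_l$ of $p$-subgroups, of length $|C|=l$, is
\emph{radical} if $Q_i=O_p(N_G(Q_0)\cap\dots\cap N_G(Q_i))$ for all $i$.
Write $N_G(C)$ for its stabilizer in $G$. Every block of $N_G(C)$
induces to a block of $G$, see \cite{KR}.

Given a $p$-block $\widetilde B$ of $G$, an integer $d\ge0$ and a subgroup
$\Sigma\le\Out(G)$, let $k(N_G(C),\widetilde B,d,\Sigma)$ be the number of
$\chi\in\Irr(N_G(C))$ with three properties: the block of $\chi$ induces
to $\widetilde B$; the defect of $\chi$ is $d$, that is,
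$p^d\chi(1)_p=|N_G(C)|_p$; and the stabilizer of $(C,\chi)$ in $\Aut(G)$
has image $\Sigma$ in $\Out(G)$.

\medskip

\noindent{\bf Dade's Invariant Conjecture} (\cite{Dade29}) \enspace
{\it If $\widetilde B$ has positive defect, then for all $d$ and $\Sigma$,
\[
\sum_C(-1)^{|C|}\,k(N_G(C),\widetilde B,d,\Sigma)=0,
\]
where $C$ runs over the radical $p$-chains of $G$ up to conjugacy.}

\section{Notation and Lemmas from Clifford Theory}

Let $n>0$ and put $f=2n+1$, $q=2^f$, $r=2^n$ and $K=\F_q$. (Our $q$ is
called $q^2$ in \cite{HH}.) The automorphism $t^\sigma=t^{2r}$ of $K$
satisfies $t^{\sigma^2}=t^2$. So its fixed field is $\F_2$, and
$t\mapsto t^{\sigma+1}$ is a bijection of $K^\times$ with inverse
$t\mapsto t^{\sigma-1}$. The additive character
$\psi(t)=(-1)^{\Tr_{K/\F_2}(t)}$ is Galois invariant, and every character
of $K$ has the form $t\mapsto\psi(\kappa t)$ for a unique $\kappa\in K$.

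Let $\G$ be the simple algebraic group of type $F_4$ in characteristic
$2$, and let $F_0$ be its exceptional endomorphism, whose square is the
standard Frobenius map over $\F_2$. Then $G={}^2F_4(q)$ is the fixed
point group of $F=F_0^f$. We have $\Aut(G)=G\rtimes O$, where $O$ is
cyclic of order $f$ and is generated by either of $F_0$ and $F_0^2$.

\subsection*{Root subgroups}
We use the description of $G$ by Tits \cite{Tits}, in the notation of
\cite[(16.9)]{TW}; see also Table~A.1. There are root subgroups $U_i$,
$i\in\Z/16\Z$, with centres $X_i=\{x_i(t)\mid t\in K\}\cong K$. For odd
$i$ we have $U_i=X_i$. For even $i$, the group $Y_i=U_i/X_i\cong K$ is
represented by elements $y_i(t)$ with
\begin{equation}\label{eq:square}
y_i(t)^2=x_i(t^{\sigma+1}).
\end{equation}
The group $O$ acts on all parameters as the Galois group of $K$. Write
$X_{[i,j]}=X_iX_{i+1}\cdots X_j$ and $U_{[i,j]}=U_iU_{i+1}\cdots U_j$. We
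need the commutator relations only in the following weakened form:
\begin{equation}\label{eq:rel}
\begin{aligned}
{}[x_1(t),y_4(u)]&=x_2(tu), &
[x_2(t),x_8(u)]&\in x_5(tu)X_4X_6,\\
[x_1(t),x_6(u)]&=x_4(tu), &
[x_2(t),y_8(u)]&\in x_3(tu)X_{[4,6]},\\
[y_2(t),y_4(u)]&=x_3(tu), &
[y_2(t),y_8(u)]&\in y_4(t^\sigma u)y_6(tu^\sigma)X_{[3,7]},\\
[x_1(t),x_7(u)]&\in X_3X_5, &
[x_1(t),x_8(u)]&\in y_4(t^\sigma u)y_6(tu)X_{[2,7]},\\
[x_1(t),y_6(u)]&\in x_3(tu^\sigma)X_2X_4,\ &
[x_1(t),y_8(u)]&\in y_2(tu)X_2U_{[3,7]}.
\end{aligned}
\end{equation}
These remain valid under the substitutions $i\mapsto\pm i+2j$ of the
indices. Any other two of the elements $x_i(t)$, $y_i(t)$ commute,
provided their indices are incongruent modulo $8$.

Put $U=U_{[1,8]}$ and $B=UT$, where
$T=\{h(\alpha,\beta)\mid\alpha,\beta\in K^\times\}$ is the standard torus.
The element $h(\alpha,\beta)$ multiplies the parameters of
$x_1,y_2,x_2,x_7,y_8,x_8$ by
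\begin{equation}\label{eq:torus}
\alpha,\quad \alpha\beta,\quad (\alpha\beta)^{\sigma+1},\quad
\alpha\beta^{\sigma+2},\quad \beta,\quad \beta^{\sigma+1},
\end{equation}
respectively. The torus is transitive on the nontrivial characters of
each $X_i$ and each $Y_i$. The maximal parabolic subgroups containing $B$
are $P_a=R_a\rtimes L_a$ and $P_b=R_b\rtimes L_b$, where
\begin{align*}
R_a&=U_{[2,8]}, & L_a&=S_aT\cong S_a\times K^\times, &
S_a&=\la U_1,U_9\ra\cong\SL_2(q),\\
R_b&=U_{[1,7]}, & L_b&=S_bT\cong S_b\times K^\times, &
S_b&=\la U_0,U_8\ra\cong\Sz(q).
\end{align*}
We have $P_a=B\cup Bs_aB$ and $P_b=B\cup Bs_bB$, where $s_a\in S_a$ and
$s_b\in S_b$ act on the $x_i(t)$, $y_i(t)$ by $i\mapsto10-i$ and
$i\mapsto8-i$. The indices of $B$ in these groups are $q+1$ and $q^2+1$.
By \eqref{eq:rel}, the following subgroups are normal:
\begin{align*}
\text{in }P_a:&\quad X_4X_6,\quad X_{[4,6]},\quad X_{[3,7]},\quad
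X_2U_{[3,7]}X_8;\\
\text{in }P_b:&\quad X_4,\quad X_{[2,6]},\quad X_{[2,6]}U_4;\\
\text{in }B:&\quad X_{[3,6]},\quad X_2U_{[3,7]},\quad U_{[2,7]}.
\end{align*}
Subgroups keep their names when we pass to a quotient.

\subsection*{Counting polynomials}
Fix a divisor $e$ of $f$. Put $m=2^e$ and $\gamma=F_0^e$, and let
$\Gamma\le O$ be generated by $\gamma$, or equally by $\gamma^2$. Then
$\Gamma$ acts on $K$ with fixed field $\F_m$, and it fixes $m-1$ characters
of $K^\times$. Since $|O|$ is odd, \emph{$O$ acts trivially on every
$O$-set with at most two elements}.

For a positive integer $k$ with $2$-part $2^j$, put $[k]=z^j\in\Z[z]$. If
$\Gamma$ acts on a finite group $H$, we define
\[
c(H)=\sum_{\chi\in\Irr(H),\ \chi^\gamma=\chi}[\chi(1)].
\]
For a $\Gamma$-stable normal subgroup $N$, let $c(H\mid N)=c(H)-c(H/N)$ be
the contribution of the characters that are nontrivial on $N$. We write
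$\equiv$ for equality up to an \emph{integer} multiple of the monomial
$[q^2]$.

We use Clifford theory freely \cite[Chapters 6 and 11]{Isaacs}. The
Clifford correspondence commutes with automorphisms, and induction from
a subgroup of odd index preserves $[\chi(1)]$.

\begin{lemma}\label{la:spread}
Let $(P,N_1,N_2,N_3)$ be one of
\begin{gather*}
(P_a,\,1,\,X_4,\,X_4X_6),\qquad (P_a,\,X_{[4,6]},\,X_{[3,6]},\,X_{[3,7]}),\\
(P_b,\,X_4,\,X_{[4,6]},\,X_{[2,6]}),\qquad
(P_b,\,X_{[2,6]}U_4,\,X_2U_{[3,7]},\,R_b).
\end{gather*}
Then the stabilizer in $P$ of a nontrivial irreducible character of $N_3$
that is trivial on $N_2$ lies in $B$, and
$c(P/N_1\mid N_3)=c(B/N_2\mid N_3)$.
\end{lemma}

\begin{pf}
Let $s$ be $s_a$ or $s_b$, as appropriate. In each case $V=N_3/N_1$ is
abelian, $V_0=N_2/N_1$ is $B$-stable of order $k=|P:B|-1$, and
$V=V_0\times V_0^s$. As $P$ is doubly transitive on the cosets of $B$, any
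two of the $k+1$ conjugates of $V_0$ generate $V$. So the $k+1$ sets
$\Irr(V/V_0^g)\setminus\{1\}$ are disjoint. Each has $k-1$ elements, so they
partition the $k^2-1$ nontrivial characters of $V$. The group $P$ permutes
the parts transitively, with stabilizer $B$. This gives the first
assertion. By the Clifford correspondence, induction from $B$ to $P$ is a
bijection between the two sets of characters in the second.
\end{pf}

We recall a standard fact, see \cite[Theorem~2.31]{Isaacs}.

\smallskip

\noindent$(*)$ {\it Let $W$ be a central subgroup of a finite group $R$
with $V=R/W$ abelian. Let $\lambda\in\Irr(W)$, and let $E=\hat E/W$ be the
radical of the alternating form $\lambda([\cdot,\cdot])$ on $V$. Then
$\lambda$ has $|E|$ extensions to $\hat E$. Over each of them lies exactly
one irreducible character of $R$, and its degree is $|V:E|^{1/2}$.}

\smallskip

\noindent For example, take $R=U_i$ with $i$ even, $W=X_i$ and
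$\lambda=\psi$. By \eqref{eq:square} the form is
$\psi(t^\sigma u+tu^\sigma)=\psi((t^2+t)u^\sigma)$, with radical $\F_2$. So
$U_i$ has two irreducible characters over $\psi$, both of degree $r$.

\begin{lemma}\label{la:pairs}
In each of the following cases, let $\lambda$ be the character of the
central subgroup $Z$ of $R$ that equals $\psi$ on each displayed factor.
\[
\begin{array}{llllll}
{\rm(i)}& R=R_b,& Z=X_4;&\ {\rm(iii)}& R=U/X_{[3,6]},& Z=X_2\times X_7;\\
{\rm(ii)}& R=R_a/X_4X_6,& Z=X_5;&\ {\rm(iv)}& R=U/X_2U_{[3,7]},&
Z=Y_2\times X_8.
\end{array}
\]
In case {\rm(i)}, $R$ has two irreducible characters over $\lambda$, both of
degree $q^4r$. In cases {\rm(ii)}, {\rm(iii)} and {\rm(iv)} it has one, of
degree $q^4$, $q^3$ and $q$, respectively.
\end{lemma}

\begin{pf}
Choose a subgroup $A$ of $R$ and pairs $(h_1,g_1),(h_2,g_2),\dots$ as
follows.
\[
\begin{array}{lll}
{\rm(i)}& A=X_{[2,6]},& (x_6,x_1),\ (x_5,y_2),\ (x_3,y_6),\ (x_2,x_7);\\
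{\rm(ii)}& A=X_{[2,7]}U_4,& (x_3,y_8),\ (x_7,y_2),\ (y_4,y_6),\ (x_2,x_8);\\
{\rm(iii)}& A=X_2U_{[3,7]}X_8,& (y_4,x_1),\ (y_6,y_8),\ (x_8,y_2);\\
{\rm(iv)}& A=U_{[1,7]}X_8,& (x_1,y_8).
\end{array}
\]
By \eqref{eq:rel}, $A$ is normal in $R$ and is a direct product of groups
$X_i$ and $Y_i$. Extend $\lambda$ to $\mu\in\Irr(A)$, trivially on the
factors outside $Z$. Put $I=AU_4=U_4\times X_2X_3X_5X_6$ in case (i), and
$I=A$ otherwise. Then $I$ fixes $\mu$, and the products
$g=g_1(u_1)g_2(u_2)\cdots$ form a transversal for $I$ in $R$.

Again by \eqref{eq:rel}, $h_j(t)$ commutes in $R$ with $g_k(u)$ for $k>j$,
while $[h_j(t),g_j(u)]$ is an element of $Z$ on which $\lambda$ takes the
value $\psi(tu)$ or $\psi(tu^\sigma)$. So if $u_j$ is the first nonzero
parameter of $g$, then $\mu([h_j(t),g])\ne1$ for some $t$. Hence $I$ is the
stabilizer of $\mu$. Since $|R:I|=|A:Z|$, all extensions of $\lambda$ to $A$
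are conjugate. Thus induction maps the irreducible characters of $I$ over
$\mu$ bijectively onto those of $R$ over $\lambda$. This proves
(ii)--(iv), and (i) follows from the example above.
\end{pf}

\section{Irreducible Characters Fixed by Automorphisms}

We begin with $G$ and the groups of rank one.

\begin{proposition}\label{prop:G}
We have
\[
c(G)\equiv m^2+2m[r]+m[q]+8[q^2/4]+2[q^2/2]+[q^3]+[q^5]+2[q^6r]+[q^{12}]
\]
and
\begin{equation}\label{eq:rankone}
\begin{aligned}
c(B\cap S_a)&=m, & c(S_a)&=c(B\cap S_a)+[q],\\
c(B\cap S_b)&=m+2[r],\quad & c(S_b)&=c(B\cap S_b)+[q^2].
\end{aligned}
\end{equation}
\end{proposition}

\begin{pf}
The group $\G$ is self-dual, and centralizers of its semisimple elements
are connected. By \cite{Lusztig}, $\Irr(G)$ is partitioned into series
indexed by the semisimple classes $(s)$ of $G$. The series of $s$ is in
bijection with the unipotent characters of $C_G(s)$, and the bijection
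preserves $2$-parts of degrees. A field automorphism stabilizes the series
if and only if it stabilizes the class \cite[Section~2]{NTT}.

By Lang's theorem, the $\Gamma$-stable semisimple classes of $G$ correspond
to the $\gamma$-stable semisimple classes of $\G$, and hence to the $m^2$
semisimple classes of $\G^\gamma={}^2F_4(m)$. This correspondence preserves
the type of $C_\G(s)$. So the stable series are as listed in Table~A.2.
Every character in a stable series is fixed. For $s=1$ this is because
automorphisms of $G$ fix all unipotent characters
\cite[Theorem~2.5]{Malle}. For $s\ne1$ it is because no $2$-part occurs
more than twice in the series. Adding up the table gives $c(G)$.

The same argument applies to $S_a$ and $S_b$. Each has $m$ stable series.
The series with $s\ne1$ consist of one character of odd degree. The
unipotent degrees are $1,q$ for $S_a$ and $1,r(q-1),r(q-1),q^2$ for $S_b$.

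Finally, $B\cap S_a\cong K\rtimes K^\times$ has the linear characters of
$K^\times$ and one character of degree $q-1$, so $c(B\cap S_a)=m$. The group
$B\cap S_b\cong U_8\rtimes K^\times$ has the same group as its quotient by
$X_8$. Its only other irreducible characters are the two induced from the
characters of $U_8$ over $\psi$.
\end{pf}

\begin{proposition}\label{prop:centre}
We have
\begin{align*}
c(P_b\mid X_4)&=c(B\mid X_4)+2[q^6r],\\
c(P_a/X_4X_6\mid X_5)&=c(B/X_4X_6\mid X_5)+[q^5].
\end{align*}
\end{proposition}

\begin{pf}
Let $R$, $Z$, $\lambda$ be as in case (i) or (ii) of Lemma~\ref{la:pairs},
and let $S$ be $S_b$ or $S_a$ accordingly. The group $S$ centralizes $Z$,
because $[U_i,U_{i\pm4}]=1$, and $T$ is transitive on the $q-1$ nontrivial
characters of $Z$. So the stabilizers of $\lambda$ in the two groups being
compared are $RS$ and $R(B\cap S)$, both of index $q-1$.

There are at most two characters $\theta\in\Irr(R)$ over $\lambda$, so each is
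fixed by $O$ and by the perfect group $S$. The obstruction to extending
$\theta$ to $RS$ is therefore an $O$-invariant element of
$H^2(S,\C^\times)$. As $q\ge8$, this group is trivial unless $S=\Sz(8)$. In
that case it is a four-group whose involutions are permuted transitively
by $O$, see \cite{AG}, \cite{Atlas}. Hence $\theta$ extends to $RS$. The
extension is unique since $S$ is perfect, and so it is $O$-invariant.

By Gallagher's theorem, the difference of the two polynomials being
compared is $\sum_\theta[\theta(1)]\,\bigl(c(S)-c(B\cap S)\bigr)$. By
\eqref{eq:rankone} this is $2[q^4r][q^2]$ or $[q^4][q]$.
\end{pf}

The group $M=R_b/X_{[2,6]}=X_1\times Y_2\times Y_4\times Y_6\times X_7$ is
abelian. Let $J$ be $L_b$ or $U_8T$. The irreducible characters of
$M\rtimes J$ correspond naturally to the $J$-classes of pairs $(\mu,\xi)$
with $\mu\in\Irr(M)$ and $\xi\in\Irr(J_\mu)$. The degree of such a character
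is $|J:J_\mu|\,\xi(1)$, which has $2$-part $q^2$ when $\xi$ has defect zero.

The involutions of $U_8T$ are the $x_8(u)$ with $u\ne0$, and in $M$ we have
$[x_8(u),y_2(t)]=x_7(tu)$ and $[x_1(t),x_8(u)]=y_4(t^\sigma u)y_6(tu)$. Write
$\mu(y_i(t))=\psi(\mu_it)$ for $i=4,6$. It follows that
\begin{equation}\label{eq:inv}
\text{if an involution $x_8(u)$ fixes $\mu$, then }\
\mu|_{X_7}=1\ \text{ and }\ \mu_4u=(\mu_6u)^\sigma .
\end{equation}

\begin{proposition}\label{prop:Pb}
We have $c(P_b/X_{[2,6]})\equiv c(B/X_{[2,6]})$.
\end{proposition}

\begin{pf}
Write $L=L_b$ and $D=U_8T=N_L(U_8)$. The pairs with $\mu=1$ contribute
$(m-1)c(S_b)$ and $(m-1)c(B\cap S_b)$, which are congruent by
\eqref{eq:rankone}. It remains to compare the pairs with $\mu\ne1$ and $\xi$
of positive defect. Up to conjugacy, such a $\mu$ lies in the set $\Omega$ of
nontrivial characters of $M$ fixed by some involution of $U_8$.

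In $\Sz(q)$, distinct Sylow $2$-subgroups intersect trivially, and
centralizers of involutions are $2$-groups \cite{Suzuki}. So for
$\mu\in\Omega$ the group $C=L_\mu\cap U_8$ is a Sylow $2$-subgroup of $L_\mu$.
If also $\mu^g\in\Omega$ with $g\in L$, then by Sylow's theorem we can change
$g$ by an element of $L_\mu$ so that $C^g\le U_8$, and this forces $g\in D$.
Thus the relevant characters of both groups are indexed by $D$-classes of
pairs with $\mu\in\Omega$. We claim that restriction is a bijection from the
irreducible characters of positive defect of $L_\mu$ to those of $D_\mu$.
This suffices, since restriction commutes with automorphisms and
$|L_\mu:D_\mu|$ is odd.

If $\mu_4=0$, then $\mu$ is trivial on $Y_4Y_6X_7$ by \eqref{eq:inv}. The last
case of Lemma~\ref{la:spread} gives $L_\mu=D_\mu$, and the claim is clear.

Let $\mu_4\ne0$. The group $S_b$ centralizes $Y_4$, and $L/S_b$ permutes the
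nontrivial characters of $Y_4$ regularly. So $L_\mu\le S_b$. The quotient of
two nonzero solutions $u$ of the equation in \eqref{eq:inv} is fixed by
$\sigma$, so $C$ has only one involution. By \eqref{eq:square}, its elements
of order $4$ lie in a single coset of $X_8$. Hence $C$ is cyclic, of order
$2$ or $4$, and $L_\mu=N\rtimes C$ with $|N|$ odd. The involution of $C$
centralizes no nontrivial element of $N$. Therefore $D_\mu$, which contains
and normalizes $C$, equals $C$. For the same reason, the irreducible
characters of $L_\mu$ that are nontrivial on $N$ are induced from $N$, and
so have defect zero. The claim follows.
\end{pf}

\begin{proposition}\label{prop:B}
We have
\[
c(B/X_{[3,6]}\mid X_7)\equiv[q^3]\qquad\text{and}\qquad
c(B/X_2U_{[3,7]}\mid X_8)=[q]+2m[r].
\]
\end{proposition}

\begin{pf}
Let $Z$ be as in case (iii) or (iv) of Lemma~\ref{la:pairs}. By
\eqref{eq:torus}, $T$ permutes regularly the characters of $Z$ that are
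nontrivial on both factors. So exactly one irreducible character of $B$
lies over them. It contributes $[q^3]$ or $[q]$, respectively.

In the first formula, the other characters are those of $M\rtimes U_8T$
with $\mu|_{X_7}\ne1$. By \eqref{eq:inv} the stabilizer of $\mu$ in $U_8T$ has
odd order, so they contribute a multiple of $[q^2]$. In the second formula,
the other characters are those of
$B/U_{[2,7]}\cong(U_1\rtimes K^\times)\times(U_8\rtimes K^\times)$ that are
nontrivial on $X_8$. They contribute $m\cdot2[r]$, by the end of the proof of
Proposition~\ref{prop:G}.
\end{pf}

\begin{proposition}\label{prop:Pa}
We have
\[
c(P_a/X_{[3,7]})\equiv m^2+2m[r]+m[q]+8[q^2/4]+2[q^2/2].
\]
\end{proposition}

\begin{pf}
The group $R=R_a/X_{[3,7]}$ has the central subgroup
$W=X_2\times Y_4\times Y_6\times X_8$. Identify $V=R/W$ with $K^2$ by
$y_2(t)y_8(u)\mapsto(t,u)$. Then $U_1$ acts on $V$ by transvections, $s_a$
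exchanges the coordinates, and $T$ induces all diagonal matrices. This
identifies $L_a$ with $\GL_2(K)$, and $B$ is the stabilizer in $P_a$ of the
line $u=0$. By \eqref{eq:square} and \eqref{eq:rel}, an element $x\in R$ with
image $v=(t,u)$ satisfies
\[
x^2=x_2(t^{\sigma+1})\,y_4(t^\sigma u)\,y_6(tu^\sigma)\,x_8(u^{\sigma+1}).
\]
So the characters $\lambda$ of $W$ correspond to the
$(\kappa_1,\dots,\kappa_4)\in K^4$ in such a way that
\[
\lambda(x^2)=\psi(\kappa_1t^{\sigma+1}+\kappa_2t^\sigma u+\kappa_3tu^\sigma
+\kappa_4u^{\sigma+1})=\psi(\la\varphi v,v\ra).
\]
Here $\la\cdot,\cdot\ra$ is the determinant form on $K^2$, and
$\varphi(t,u)=(\kappa_2t^\sigma+\kappa_4u^\sigma,\,
\kappa_1t^\sigma+\kappa_3u^\sigma)$ runs over all $\sigma$-semilinear maps of
$V$.

If $\lambda$ is trivial on all squares, then $\kappa_1=\kappa_4=0$ and
$\kappa_2^\sigma t^2=\kappa_3t$ for all $t$, so $\lambda=1$ because $q>2$. Thus
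the squares generate $W$. Consequently $g\in\GL_2(K)$ acts on $\Irr(W)$ by
\[
\varphi\mapsto\det(g)\,g^{-1}\varphi g .
\]
The commutator form of $\lambda$ on $V$ is
$\psi(\la\varphi v,w\ra+\la\varphi w,v\ra)$; let $E$ be its radical. Call
$\varphi$ \emph{negligible} if $E=0$ and the stabilizer of $\varphi$ in
$\GL_2(K)$ has odd order. Then, by $(*)$, the degree of every character of
$R\rtimes L_a$ over $\lambda$ has $2$-part $q\cdot q$, and we may ignore these
characters.

\smallskip

(a) Let $\varphi=0$. We obtain the characters of $V\rtimes\GL_2(K)$. The
nontrivial characters of $V$ form one orbit of odd length, with stabilizer
$K\rtimes K^\times$. By \eqref{eq:rankone}, the contribution is
$(m-1)(m+[q])+m=m^2+(m-1)[q]$.

\smallskip

(b) Let $\varphi$ have rank one. If its kernel and image are different, we
may take them to be the coordinate axes, so that
$\la\varphi v,v\ra=\kappa_2t^\sigma u$ with $\kappa_2\ne0$. Then $E=0$ and the
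stabilizer is diagonal, so $\varphi$ is negligible.

The other maps of rank one are partitioned according to the line
$\ker\varphi=\varphi(V)$. Those with line $u=0$ give the nontrivial characters
of $W/X_2Y_4Y_6$. By induction from $B$, as in Lemma~\ref{la:spread}, the
contribution is $c(B/X_2U_{[3,7]}\mid X_8)=[q]+2m[r]$.

\smallskip

(c) Let $\varphi$ be invertible, and define $\delta\in K^\times$ by
$\la\varphi v,\varphi w\ra=\delta\la v,w\ra^\sigma$. The action of $g$
multiplies $\delta$ by $\det(g)^{\sigma+1}$. So we may assume $\delta=1$, and
then the orbits and stabilizers are those of $\SL_2(K)$ acting by
conjugation. Since $\psi$ is $\sigma$-invariant, the commutator form equals
$\psi(\la\varphi^2v+v,\varphi w\ra)$. Hence
\[
E=\{v\in V\mid\varphi^2v=v\},\qquad\text{where }\
\varphi^2(tv)=t^2\varphi^2v\ \text{ for }t\in K.
\]
If an involution commutes with $\varphi$, then its fixed line $Kv$ is
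$\varphi$-stable. So $\varphi^2v=tv$ for some $t\ne0$, and $t^{-1}v\in E$.
Therefore $\varphi$ is negligible whenever $E=0$.

Suppose that $E\ne0$. As $|V:E|$ is a square, $E$ contains two distinct
nonzero vectors $v,w$. They are independent over $K$, since $tv\in E$
implies $t^2=t$. Also $\la v,w\ra=\la v,w\ra^2$, so $\la v,w\ra=1$. After
conjugation in $\SL_2(K)$ they are the standard basis, and $E=\F_2^2$. Now
$\varphi$ is determined by $\varphi|_E$, which can be any element of order at
most $2$ in $\SL_2(2)\cong\Sym_3$. An element conjugating one such $\varphi$
to another preserves $E$. So there are two orbits, with stabilizers
$\Sym_3$ and $C_2$ acting faithfully on $E$.

By $(*)$, four characters $\theta\in\Irr(R)$ of degree $q/2$ lie over
$\lambda$. They correspond to the extensions of $\lambda$ to $\hat E$, which
form an affine plane with translation group $\Irr(E)$. So the stabilizer of
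$\varphi$ acts on them as a subgroup of $\Sym_4$ that meets the normal
four-group trivially. The orbit lengths are therefore $1,3$ for $\Sym_3$ and
$1,1,2$ for $C_2$. In all, we get five orbits of characters $\theta$, with
stabilizers
\[
H=\Sym_3,\quad C_2,\quad C_2,\quad C_2,\quad 1
\]
in $L_a$. Each $\theta$ extends to $RH$, since the Sylow subgroups of $H$ are
cyclic. So the characters of $R\rtimes L_a$ over $\theta$ correspond to the
$\xi\in\Irr(H)$, and their degrees are $(q/2)\,|L_a:H|\,\xi(1)$. Of these
degrees, eight have $2$-part $q^2/4$ and two have $2$-part $q^2/2$.

All ten characters are fixed by $O$. Indeed, $O$ fixes $\lambda$, because the
$\kappa_i$ lie in $\F_2$. It also fixes $y_2(1)$ and $y_8(1)$, which generate
$\hat E$ modulo $W$. So it fixes each $\theta$, and over a given $\theta$ no
degree occurs more than twice.

\smallskip

Adding the contributions of (a), (b) and (c) gives the result.
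\end{pf}

\section{The Invariant Conjecture for ${}^2F_4(q)$}

By the Borel--Tits theorem \cite{BW}, the radical $2$-subgroups of a finite
reductive group in characteristic $2$ are the unipotent radicals of its
parabolic subgroups. So the radical $2$-chains of $G$ are represented by
\[
1,\qquad 1<R_a,\qquad 1<R_b,\qquad 1<U,\qquad 1<R_a<U,\qquad 1<R_b<U.
\]
These chains are $O$-stable, and their normalizers are $G,P_a,P_b,B,B,B$.
The corresponding alternating sum is
\[
\Delta=c(G)-c(P_a)-c(P_b)+c(B)\in\Z[z].
\]
The next lemma makes up for the coefficient of $[q^2]$ that we have
ignored.

\begin{lemma}\label{la:total}
The value of $\Delta$ at $z=1$ is $1$.
\end{lemma}

\begin{pf}
Let $P$ be one of the four groups. Then $P=\mathbf P^F$ for a connected
$F_0$-stable parabolic subgroup $\mathbf P$ of $\G$. By Brauer's permutation
lemma, the value of $c(P)$ at $z=1$ is the number of $\gamma$-stable classes
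of $P$, namely
\[
|P|^{-1}\,\bigl|\{(g,x)\in P\times P\mid g^{-1}x\gamma(g)=x\}\bigr|.
\]
This is also the number of orbits of $P$ on itself under
$x\mapsto g^{-1}x\gamma(g)$. By Lang's theorem, the rule
$y^{-1}\gamma(y)\mapsto F(y)y^{-1}$, with $y\in\mathbf P$, gives a bijection
from these orbits to the conjugacy classes of $\mathbf P^\gamma$ (Shintani
descent, see \cite{DM}). So the value of $\Delta$ is the alternating sum of
the class numbers of the chain normalizers in $\G^\gamma={}^2F_4(m)$.

For every finite group and every prime $p$, such a sum is unchanged if only
$p$-regular classes are counted \cite[Section~3]{KR}. The number of
$2$-regular classes of $\mathbf P^\gamma$ is the number of semisimple classes
of its Levi factor. By Steinberg's formula \cite[Theorem~3.7.6]{Carter},
these numbers are $m^2$, $m(m-1)$, $m(m-1)$ and $(m-1)^2$. Finally,
$m^2-2m(m-1)+(m-1)^2=1$.
\end{pf}

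\begin{theorem}
For $n>0$, Dade's invariant conjecture holds for every $2$-block of
positive defect of $G={}^2F_4(2^{2n+1})$.
\end{theorem}

\begin{pf}
Sorting characters by their kernels, we have
\begin{align*}
c(P_b)={}&c(P_b\mid X_4)+c(P_b/X_4\mid X_{[2,6]})+c(P_b/X_{[2,6]}),\\
c(P_a)={}&c(P_a\mid X_4X_6)+c(P_a/X_4X_6\mid X_5)\\
&+c(P_a/X_{[4,6]}\mid X_{[3,7]})+c(P_a/X_{[3,7]}).
\end{align*}
Lemma~\ref{la:spread} and Propositions~\ref{prop:centre}, \ref{prop:Pb} and
\ref{prop:B} turn these into
\begin{align*}
c(P_b)&\equiv c(B\mid X_4)+2[q^6r]+c(B/X_{[4,6]}\mid X_{[2,6]})
+c(B/X_{[2,6]}),\\
c(P_a)&\equiv c(B/X_4\mid X_6)+c(B/X_4X_6\mid X_5)+[q^5]+[q^3]
+c(P_a/X_{[3,7]}).
\end{align*}
The five terms involving $B$ add up to $c(B)$. Hence
\[
\Delta\equiv c(G)-2[q^6r]-[q^5]-[q^3]-c(P_a/X_{[3,7]})\equiv[q^{12}]
\]
by Propositions~\ref{prop:G} and \ref{prop:Pa}. So $\Delta=[q^{12}]+k[q^2]$
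for an integer $k$, and Lemma~\ref{la:total} gives $k=0$.

The group $G$ has two $2$-blocks \cite{Humphreys}. One is the principal block
$B_0$. The other has defect zero and consists of the Steinberg character,
which is $O$-invariant of degree $q^{12}$. The blocks of $P_a$, $P_b$ and $B$
have positive defect, so they all induce to $B_0$. All chain normalizers
have Sylow $2$-subgroups of order $2^{12f}$. The coefficient of $z^{12f-d}$ in
$\Delta-[q^{12}]=0$ therefore gives
\[
\sum_{\Gamma\le\Sigma\le O}\ \sum_C(-1)^{|C|}\,k(N_G(C),B_0,d,\Sigma)=0.
\]
This holds for every $d$ and every subgroup $\Gamma$ of $O$. By downward
induction on $|\Gamma|$, each inner sum vanishes.
\end{pf}

\section*{Appendix A}

\noindent Table~A.1 \textit{The elements $x_i(t)$, $y_i(t)$ of $U$ and the
short positive roots of $F_4$, in Bourbaki's numbering. Each element has
coordinate $t$ at the root shown and $t^\sigma$ at the long root paired with
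it by $F_0$. The only further coordinates of $y_i(t)$ are at the two roots
of $x_i$. With this table, \eqref{eq:rel} and \eqref{eq:torus} can be
checked from Chevalley's formulas.}

\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$x_1$&$y_2$&$x_2$&$x_3$&$y_4$&$x_4$\\
0001&0011&1111&1121&1110&1232\\ \hline
$x_5$&$y_6$&$x_6$&$x_7$&$y_8$&$x_8$\\
1221&0111&1231&0121&0010&0110\\ \hline
\end{tabular}
\end{center}

\bigskip

\noindent Table~A.2 \textit{The $\Gamma$-stable Lusztig series of $G$. The
second column is the number of semisimple classes of ${}^2F_4(m)$ of the
given type \cite[Table~IV]{Shinoda}; for $m=2$ see also \cite{Atlas}. Each
of the $m^2$ series contains one character of odd degree. The last column
lists the $2$-parts of the other degrees
\cite[Sections~13.8, 13.9]{Carter}.}

\medskip

\begin{center}
\begin{small}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
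Type of $C_\G(s)$&Number&$C_G(s)'$&$2$-parts of the even degrees\\ \hline
$F_4$&$1$&${}^2F_4(q)$&$r$, $r$, $q$, $q^2/4$ (8 times), $q^2/2$ (twice),\\
&&&$q^2$ (3 times), $q^5$, $q^6r$, $q^6r$, $q^{12}$\\
$A_2\tilde A_2$&$1$&$\SU_3(q)$&$q$, $q^3$\\
$B_2$&$m-1$&$\Sz(q)$&$r$, $r$, $q^2$\\
$A_1\tilde A_1$&$m-2$&$\SL_2(q)$&$q$\\
torus&$(m-1)^2$&$1$&none\\ \hline
\end{tabular}
\end{small}
\end{center}

\end{document}
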